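\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\id}{id}

\title{Stability of non-proper mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Mather's characterization of stability to non-proper smooth mappings whose target has dimension at least two. We show that every stable mapping is infinitesimally stable, and that a mapping is strongly stable if and only if it is infinitesimally stable and quasi-proper. We then introduce end-transversality, a general position condition between the singularities of a mapping and its behavior at infinity. We prove that a Nash mapping, for instance a polynomial mapping, is stable if and only if it is infinitesimally stable and end-transverse. For arbitrary smooth mappings, these two conditions characterize the stable mappings whose compactly supported deformations are trivial. We also construct stable mappings with non-trivial deformations. As an application, generic linear projections of non-compact Nash manifolds are shown to be stable in the nice dimensions.
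\end{abstract}

\maketitle

\section{Introduction}

Two smooth mappings $f,g:N\to P$ are \emph{equivalent} if $g=\phi\circ f\circ\Phi^{-1}$ for some diffeomorphisms $\Phi$ of $N$ and $\phi$ of $P$. A mapping is \emph{stable} if its equivalence class is open in the Whitney $C^\infty$-topology. Mather \cite{MatherII,MatherV} proved that for \emph{proper} mappings, stability is equivalent to each of strong, infinitesimal and local stability (see Subsection~\ref{Se:stability} for the definitions). The last two are linear conditions, so his theorem gives a practical test.

Polynomial mappings, and projections of non-compact manifolds, are frequently not proper. The four notions then differ, and no such test has been available. Du Plessis and Vosegaard \cite{dPV} characterized the mappings which are both strongly and infinitesimally stable. They also showed that a strongly stable mapping is \emph{quasi-proper}, that is, proper over a neighborhood of its set of critical values. Beyond quasi-proper mappings, the known criteria concern functions. Dimca \cite{Dimca} determined the stable functions on $\R$. Hayano \cite{Hayano} proved that a Morse function on any manifold is stable if it is end-trivial (locally trivial at infinity) at its critical values, and that it is strongly stable if and only if it is quasi-proper. Ichiki \cite{IchikiDensity} later showed that stable mappings on a non-compact manifold are never dense. In this paper we treat targets of every dimension greater than one.

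We need some notation to state the results. Let $n=\dim N\geq1$ and $p=\dim P$. Let $\Sigma=\Sigma(f)$ be the set of points where $df$ is not surjective, and put $\Delta=f(\Sigma)$ and $\Sigma_y=\Sigma\cap f^{-1}(y)$. Vector fields $\xi$ on $N$ and $\eta$ on $P$ are \emph{related} on a subset of $N$ if $df\circ\xi=\eta\circ f$ there. We attach two subspaces of $T_yP$ to each $y\in P$:
\begin{itemize}
\item $S_y(f)$ consists of the values $\eta(y)$, where $\eta$ is related to some vector field on a neighborhood of $\Sigma_y$.
\item $E_y(f)$ is spanned by the values $\eta(y)$, where $\eta$ is related, outside a compact subset of $N$, to a \emph{complete} vector field on $N$.
\end{itemize}
The first records the directions in which the singularities of $f$ do not change, and the second those in which the ends of the fibers do not change. We call $f$ \emph{end-transverse} if
\[
S_y(f)+E_y(f)=T_yP\qquad\text{for every }y\in\Delta.
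\]

\begin{theorem}\label{T:main}
Let $f:N\to P$ be a smooth mapping with $p\geq2$.
\begin{enumerate}
\item If $f$ is stable, then it is infinitesimally stable.
\item $f$ is strongly stable if and only if it is infinitesimally stable and quasi-proper.
\item If $f$ is infinitesimally stable and end-transverse, then it is stable.
\item If $f$ is a Nash (i.e.\ semi-algebraic and smooth) mapping, then it is stable if and only if it is infinitesimally stable and end-transverse.
\end{enumerate}
\end{theorem}

\noindent
Three remarks are in order. First, (1) is false for $p=1$, by Hayano's example $\exp(-x^2)\sin x$. His theorem and (2) together determine the strongly stable mappings in all dimensions. What is new in (2) is the necessity of infinitesimal stability. Second, when $n<p$ we have $\Sigma=N$, and (1) combined with Mather's results shows that a mapping is stable if and only if it is proper and locally stable. Third, end-triviality at $y$ implies $E_y(f)=T_yP$, but it is too strong to be necessary. The mapping $(x,y)\mapsto(x,xy^3+y^2)$ is stable and is not end-trivial at the critical value $0$ (Example~\ref{Ex:polynomial}).

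The next theorem explains what becomes of (4) for general smooth mappings. A \emph{deformation} of $f$ is a smooth family $f_t$ with $f_0=f$ which is independent of $t$ outside a compact subset of $N$. We call $f$ \emph{homotopically stable} if every deformation has the form $\phi_t\circ f\circ\Phi_t^{-1}$ for small $t$, where $\Phi_t$ and $\phi_t$ are smooth isotopies starting at the identity.

\begin{theorem}\label{T:smooth}
\begin{enumerate}
\item An infinitesimally stable mapping is homotopically stable if and only if it is end-transverse.
\item For any connected $m$-manifolds $A$ and $B$ $(m\geq0)$ there is an explicit infinitesimally stable mapping $f_{A,B}$ from an $(m+3)$-manifold to $\R^3$ which is not end-transverse, and which is stable if and only if $A$ and $B$ are diffeomorphic.
\end{enumerate}
\end{theorem}

\noindent
Thus the Nash hypothesis cannot be dropped from (4), and any criterion valid for all smooth mappings must contain the diffeomorphism problem for open manifolds. The source of $f_{A,B}$ is disconnected. We do not know whether end-transversality is necessary for the stability of general smooth mappings when $p=2$.

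Section~\ref{Se:prelim} collects the tools we use. We prove (1) and (2) of Theorem~\ref{T:main} in Section~\ref{Se:necessary}. Section~\ref{Se:sufficient} contains the proofs of (3) and of Theorem~\ref{T:smooth}(1), and Section~\ref{Se:Nash} that of (4). In Section~\ref{Se:applications} we construct $f_{A,B}$ and extend Mather's theorem on generic projections to non-compact Nash manifolds. An algebraic lemma is proved in the appendix.

\section{Preliminaries}\label{Se:prelim}

Manifolds are second countable and of pure dimension, and have no boundary unless we say so. We embed $P$ as a closed submanifold of a Euclidean space and write $d$ for the Euclidean distance. A trajectory of a vector field which cannot be continued for all time eventually leaves every compact set. Hence a complete vector field stays complete when it is modified on a compact set. It also stays complete when multiplied by a bounded function.

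A closed set $C\subset N$ is \emph{$f$-proper} if $f|_C$ is proper. If $\Sigma$ is $f$-proper, it has an $f$-proper neighborhood $M$ which is a codimension-$0$ submanifold with boundary. Indeed, take a proper function $\rho\geq0$ on $N$ and a function $\mu$ on $P$ with $\rho<\mu\circ f$ on $\Sigma$, and put $M=\{\rho-\mu\circ f\leq c\}$ for a regular value $c>0$. The letter $M$ always denotes such a neighborhood.

\subsection{The Whitney topologies}

The sets $\{g\mid j^kg(N)\subset\Omega\}$, with $\Omega\subset J^k(N,P)$ open, form a basis of the Whitney $C^k$-topology. Letting $k$ vary gives a basis of the Whitney $C^\infty$-topology, which we use unless another is named. We recall that $C^\infty(N,P)$ is a Baire space, that $\Diff(N)$ is $C^1$-open in $C^\infty(N,N)$, that inversion is continuous, and that composition is continuous when the inner mapping is proper (see \cite{GG,MatherII}).

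\begin{remark}\label{R:continuity}
Composition with a non-proper $f$ is not continuous, and we use the following substitute. Suppose that a mapping $G_u$ on $N$ is built from a mapping $u$ on $P$, and is independent of $u$ outside an $f$-proper set $C$. Suppose that for each compact $K\subset P$, the $k$-jet of $G_u$ on the compact set $C\cap f^{-1}(K)$ depends continuously on the $k$-jet of $u$ on the $1$-neighborhood of $K$, in the uniform topologies. Then $u\mapsto G_u$ is continuous for the Whitney $C^k$-topologies. To see this, let $K$ run through a locally finite covering of $P$. A neighborhood of $G_u$ then imposes a locally finite family of conditions on $u$.
\end{remark}

\subsection{Notions of stability}\label{Se:stability}

A mapping $f$ is \emph{strongly stable} if each $g$ near $f$ is equivalent to $f$ by diffeomorphisms depending continuously on $g$. Let $\theta_N$, $\theta_P$ and $\theta(f)$ be the spaces of vector fields on $N$, on $P$ and along $f$. Put $tf(\xi)=df\circ\xi$ and $\omega f(\eta)=\eta\circ f$. Then $f$ is \emph{infinitesimally stable} if $\theta(f)=tf(\theta_N)+\omega f(\theta_P)$. It is \emph{locally stable} if this equality holds for germs at every finite subset of a fiber. Local stability implies that $\Sigma_y$ has at most $p$ points.

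\begin{theorem}[Mather \cite{MatherII,MatherV}]\label{T:Mather}
\begin{enumerate}
\item A stable mapping is locally stable.
\item $f$ is infinitesimally stable if and only if it is locally stable and $\Sigma$ is $f$-proper.
\item Let $f$ be infinitesimally stable and let $M$ be as above. For $g$ near $f$ there are $\Phi\in\Diff(N)$ and $\phi\in\Diff(P)$ with $g=\phi\circ f\circ\Phi$ on $M$. They depend continuously on $g$ and are the identity for $g=f$.
\end{enumerate}
\end{theorem}

Away from $\Sigma$ we use a variant of \cite[Theorem 3.6.1]{dPW}.

\begin{lemma}\label{L:submersion}
Let $O$ be an open neighborhood of $\Sigma$. For $g,g'$ in a Whitney $C^1$-neighborhood of $f$ there is $\Psi\in\Diff(N)$ such that $g\circ\Psi=g'$ outside $O$, and $\Psi(x)=x$ wherever $g(x)=g'(x)$. It depends continuously on $(g,g')$ and smoothly on parameters. In particular, if $g=g'$ on $O$, then $g\circ\Psi=g'$ on $N$.
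\end{lemma}

\begin{proof}
Fix a complete Riemannian metric on $N$, and a function $\kappa$ which vanishes near $\Sigma$ and equals $1$ outside $O$. For $x$ in a neighborhood of $\supp\kappa$, the implicit function theorem gives a unique small $w(x)\in(\ker df_x)^\perp$ with $g(\exp_xw(x))=g'(x)$. The field $\kappa w$ depends on $(g,g')$ in the stated way and tends to $0$ in the Whitney $C^1$-topology as $g,g'\to f$. Put $\Psi=\exp(\kappa w)$.
\end{proof}

The definition of stability gives no control on the diffeomorphisms. Some control comes from a category argument, familiar from the proof of Effros' theorem \cite{Effros}. By the \emph{weak topology} on $\Diff(N)\times\Diff(P)$ we mean that of $C^\infty$-convergence on compact sets. It is a second countable group topology.

\begin{lemma}\label{L:Baire}
Let $f$ be stable, and let $\mathcal V$ be a weak neighborhood of the identity. Then the closure of $\mathcal Vf=\{\phi\circ f\circ\Phi^{-1}\mid(\Phi,\phi)\in\mathcal V\}$ in $C^\infty(N,P)$ is a neighborhood of $f$.
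\end{lemma}

\begin{proof}
Take a weak neighborhood $\mathcal W$ of the identity with $\mathcal W^{-1}\mathcal W\subset\mathcal V$. Countably many left translates of $\mathcal W$ cover the group. Each element of the group acts on $C^\infty(N,P)$ as a homeomorphism, and the orbit of $f$ is open. By the Baire property, $\overline{\mathcal Wf}$ has non-empty interior. This interior contains $\gamma f$ for some $\gamma\in\mathcal W$. Now apply $\gamma^{-1}$.
\end{proof}

\section{A necessary condition for stability}\label{Se:necessary}

Let $f$ be stable and $p\geq2$. Choose $k\geq2$ and an open set $\Omega\supset j^kf(N)$ such that every $g$ with $j^kg(N)\subset\Omega$ is equivalent to $f$. We call such $g$ \emph{admissible}. Admissible modifications of $f$ with disjoint, locally finite supports can be performed simultaneously, and the result is admissible.

Let $Z$ be the set of limits of $f(x_i)$, where $\{x_i\}$ is a sequence in $\Sigma$ without cluster points. It is closed. By Theorem~\ref{T:Mather}, we have to show that it is empty.

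\begin{lemma}\label{L:nowhere dense}
The set $Z$ is nowhere dense.
\end{lemma}

\begin{proof}
Suppose that $Z$ contains a coordinate ball $W_0$. For $i=1,\dots,p+1$ we choose disjoint compact sets $U_i\subset f^{-1}(W_0)$ and non-empty open sets $W_i\subset W_{i-1}$ as follows. Since $W_{i-1}\subset Z$, there is $x_i\in\Sigma\setminus(U_1\cup\dots\cup U_{i-1})$ with $f(x_i)\in W_{i-1}$. Let $U_i$ be a small neighborhood of $x_i$, and let $\kappa_i$ be a function supported in $U_i$ and equal to $1$ near $x_i$. Let $W_i$ be a neighborhood of $f(x_i)$ so small that $f+\kappa_i\cdot(z-f(x_i))$ is admissible for all $z\in W_i$.

Perform all these modifications with the same $z\in W_{p+1}$. The result is admissible and has $p+1$ critical points over $z$. This contradicts local stability.
\end{proof}

Call $x\in\Sigma$ \emph{simple} if $f$ is an immersion at $x$ (when $n<p$) or has a fold at $x$ (when $n\geq p$). Put $e=\min(n,p-1)$, so that $1\leq e<p$. In suitable coordinates centered at a simple point and its image, $f$ is
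\begin{equation}\label{E:normal}
u\mapsto(u,0)\qquad\text{or}\qquad(u,w)\mapsto(u,q(w)),
\end{equation}
where $u\in\R^e$ and $q$ is a non-degenerate quadratic form. The jet extensions of a locally stable mapping are transverse to the Thom--Boardman strata, so the simple points are open and dense in $\Sigma$.

Let $Z'(f)$ be the union of $Z$ and the image of the non-simple critical points. It is closed, and it is nowhere dense by Lemma~\ref{L:nowhere dense} and Sard's theorem. If $Q\subset P\setminus Z'(f)$ is compact, then $\Sigma\cap f^{-1}(Q)$ is a compact set of simple points.

Let $\mathcal J$ be the manifold of $(k+1)$-jets of $e$-dimensional submanifolds of $P$. For a simple point $x$, let $\sigma_f(x)\in\mathcal J$ be the jet at $f(x)$ of the image of the germ $(\Sigma,x)$. It is continuous in $x$. The idea of the proof is that the growth of $\sigma_f$ near $Z'(f)$ is an invariant of $f$, while admissibility does not restrict derivatives of order $k+1$.

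\begin{proof}[Proof of (1) of Theorem~\ref{T:main}]
Suppose that $y\in Z$, and write $Z'=Z'(f)$. Take distinct simple points $x_i$ without cluster points such that $f(x_i)\to y$. Take a locally finite family of disjoint compact neighborhoods $U_i$ of the $x_i$, on which $f$ has the form \eqref{E:normal}, such that the diameter of $f(U_i)$ tends to $0$. Let $\kappa_i$ be supported in $\Int U_i$ and equal to $1$ near $x_i$. We put $g=f$ outside $\bigcup U_i$ and
\[
g=f+\kappa_i\cdot\bigl(c_i+(0,\dots,0,h_i(u_1))\bigr)\quad\text{on }U_i,
\]
where $c_i\in\R^p$ and $h_i\in C^\infty(\R)$ with $h_i(0)=0$ are to be chosen. There are $\varepsilon_i>0$ such that, if $|c_i|$ and $\|h_i\|_{C^k}$ are less than $\varepsilon_i$, then $g$ is admissible, its critical points in $U_i$ are simple, and $d(f,g)<1/i$ on $U_i$. The point $x_i$ is critical for $g$, and both $f(U_i)$ and $g(U_i)$ converge to $y$. It follows that $Z'(g)=Z'$.

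First choose $c_i$ so that $z_i=g(x_i)$ is not in $Z'$, and put
\[
Q_i=\{z\in P\mid d(z,y)\leq i,\ d(z,Z')\geq d(z_i,Z')/i\}.
\]
Exhaust the manifold of invertible jets in $J^{k+1}(P,P)$ by compact sets $G_i\subset\Int G_{i+1}$. Let $\mathcal K_i\subset\mathcal J$ be the set of images of the jets $\sigma_f(x)$, $x\in\Sigma\cap f^{-1}(Q_i)$, under elements of $G_i$. It is compact and does not depend on $h_i$.

Next put $h_i(t)=\lambda t^{k+1}\kappa(t/\delta)$, where $\kappa$ has compact support and equals $1$ near $0$. The jet $\sigma_g(x_i)$ is that of the graph $c_i+\{(u,0,\dots,0,\lambda u_1^{k+1})\}$. We can therefore choose $\lambda$ so large that $\sigma_g(x_i)\notin\mathcal K_i$. As $\|h_i\|_{C^k}=O(\lambda\delta)$, we can then choose $\delta$ so that $\|h_i\|_{C^k}<\varepsilon_i$.

Since $g$ is admissible, $g=\phi\circ f\circ\Phi^{-1}$ for some $\Phi$ and $\phi$, and $\phi(Z')=Z'$. The points $x_i'=\Phi^{-1}(x_i)$ are critical for $f$, and $f(x_i')=\phi^{-1}(z_i)$ converges to $\phi^{-1}(y)\in Z'$. As $\phi$ is Lipschitz near that point, $d(f(x_i'),Z')\geq c\,d(z_i,Z')$ for some $c>0$ and all large $i$. Hence $f(x_i')\in Q_i$ for large $i$. The jets $j^{k+1}\phi(f(x_i'))$ converge to an invertible jet, so they lie in $G_i$ for large $i$. They carry $\sigma_f(x_i')$ to $\sigma_g(x_i)$. Thus $\sigma_g(x_i)\in\mathcal K_i$, a contradiction.
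\end{proof}

\begin{proof}[Proof of (2) of Theorem~\ref{T:main}]
A strongly stable mapping is infinitesimally stable by (1), and quasi-proper by \cite{dPV}. The converse is also due to du Plessis and Vosegaard, and we include the short argument.

Since $\Delta$ is closed and $f$ is quasi-proper, there is a function $\kappa$ on $P$, equal to $1$ near $\Delta$, such that $f^{-1}(\supp\kappa)$ is $f$-proper. For $g$ near $f$, take $\Phi$ and $\phi$ from Theorem~\ref{T:Mather}(3). Using a complete metric on $P$, write $\phi=\exp w$ for a small vector field $w$, and put $\phi'=\exp(\kappa w)$. By Remark~\ref{R:continuity}, $g'=\phi'\circ f\circ\Phi$ depends continuously on $g$. For $g$ near $f$ it agrees with $g$ on a fixed neighborhood of $\Sigma$. Lemma~\ref{L:submersion} completes the proof.
\end{proof}

\section{A sufficient condition for stability}\label{Se:sufficient}

Let $f$ be infinitesimally stable and end-transverse. Here $p=1$ is allowed. We will factor the diffeomorphism $\phi$ of Theorem~\ref{T:Mather}(3) into one which lifts near the end of $N$ and one which lifts near $\Sigma$. Lifting a diffeomorphism of the target near the end is also the role of end-triviality in \cite{Hayano}.

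\begin{lemma}\label{L:fields}
There are complete vector fields $\xi_i,\chi_i$ on $N$ and $\eta_i,\zeta_i$ on $P$ $(i=1,\dots,l)$ with the following properties.
\begin{enumerate}
\item The $\eta_i$ and $\zeta_i$ together span $TP$.
\item $\xi_i$ vanishes on $M$ and is related to $\eta_i$ outside an $f$-proper set.
\item $\chi_i$ has $f$-proper support and is related to $\zeta_i$ on a neighborhood of $\Sigma$.
\item If $C$ is $f$-proper, so is $\bigcup_{|t|\leq1}\exp(t\xi_i)(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equality $S_y(f)+E_y(f)=T_yP$ holds trivially for $y\notin\Delta$. For each $y\in P$ take $p$ pairs $(\xi,\eta)$ as in the definition of $E_y(f)$ and $p$ pairs $(\chi,\zeta)$ as in that of $S_y(f)$, some possibly zero, such that the $\eta$'s and $\zeta$'s span $TP$ on a relatively compact neighborhood $W_y$ of $y$. We may assume that the $\chi$'s have compact support. Since $\Sigma$ is $f$-proper, we may shrink $W_y$ so that each $\chi$ is related to its $\zeta$ near $\Sigma\cap f^{-1}(W_y)$.

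As $\dim P=p$, the covering $\{W_y\}$ has a locally finite open refinement $\{W_\lambda\}$ which is a union of $p+1$ families of pairwise disjoint sets. Let $\{\kappa_\lambda\}$ be a subordinate partition of unity. For each $\lambda$, take the pairs belonging to some $W_y\supset W_\lambda$, and multiply the fields on $P$ by $\kappa_\lambda$ and those on $N$ by $\kappa_\lambda\circ f$. Multiply each $\xi$ further by a function which is $0$ on the compact set $M\cap f^{-1}(\supp\kappa_\lambda)$ and $1$ outside a compact set.

Summing over each of the $p+1$ families gives $l=p(p+1)$ pairs of each kind, and they satisfy (1)--(3). A non-constant trajectory of a sum stays in a single set $\supp\kappa_\lambda$ or $f^{-1}(\supp\kappa_\lambda)$. So the sums are complete. For the same reason, the set in (4) is the union of $C$ and one compact subset of each $f^{-1}(\supp\kappa_\lambda)$, so it is $f$-proper.
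\end{proof}

\begin{proof}[Proof of (3) of Theorem~\ref{T:main}]
For $s\in\R^l$ put $\alpha_s=\exp(s_1\eta_1)\circ\dots\circ\exp(s_l\eta_l)$. Define $\tilde\alpha_s$, $\beta_s$ and $\tilde\beta_s$ in the same way from the $\xi_i$, $\zeta_i$ and $\chi_i$. By (2)--(4) of Lemma~\ref{L:fields} there is an $f$-proper set $C$ such that, for $|s|\leq1$,
\begin{equation}\label{E:outside}
f\circ\tilde\alpha_s^{\pm1}=\alpha_s^{\pm1}\circ f\quad\text{and}\quad\tilde\beta_s=\id\qquad\text{outside }C.
\end{equation}

By (1) of the lemma, $(z,s,t)\mapsto(\alpha_s^{-1}\beta_t(z),z)$ is a submersion along $P\times\{0\}$. Restrict it to a subbundle of $P\times\R^{2l}$ complementary to the kernel of its differential. We get a diffeomorphism from a neighborhood of the zero section onto a neighborhood of the diagonal of $P\times P$. Its inverse gives smooth functions $s(z',z)$ and $t(z',z)$, vanishing on the diagonal, with
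\[
\alpha_{s(z',z)}(z')=\beta_{t(z',z)}(z).
\]

Let $g$ be close to $f$, and write $g=\phi\circ f\circ\Phi$ on $M$ by Theorem~\ref{T:Mather}(3). All limits below are taken as $g\to f$ and hold in the Whitney $C^1$-topology. Put
\begin{align*}
u(z)&=s(z,\phi^{-1}(z)),& a(z)&=\alpha_{u(z)}(z),\\
v(z)&=t(\phi(z),z),& b(z)&=\beta_{v(z)}(z).
\end{align*}
Then $a\circ\phi=b$. Moreover $u,v\to0$ and $a\to\id$, so $a$ is a diffeomorphism. Define mappings from $N$ to itself by
\[
\tilde a(x)=\tilde\alpha_{u(f(x))}(x),\qquad
\tilde a'(x)=\tilde\alpha^{-1}_{u(a^{-1}(f(x)))}(x),\qquad
\tilde b(x)=\tilde\beta_{v(f(x))}(x),
\]
and put $h=a^{-1}\circ f\circ\tilde a$. By \eqref{E:outside}, we have $f\circ\tilde a=a\circ f$ and $f\circ\tilde a'=a^{-1}\circ f$ outside $C$. Consequently
\[
\tilde a'\circ\tilde a=\tilde a\circ\tilde a'=\tilde b=\id\quad\text{and}\quad h=f\qquad\text{outside }C.
\]
Remark~\ref{R:continuity}, applied to the data $(u,v,a^{-1})$, shows that $\tilde a'\circ\tilde a$, $\tilde a\circ\tilde a'$ and $\tilde b$ tend to $\id$ and that $h\to f$. These three mappings are thus diffeomorphisms. Hence so is $\tilde a$, although it need not be close to the identity. Therefore $g'=h\circ\tilde b\circ\Phi$ is equivalent to $f$, and $g'\to f$.

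Let $O_2\subset M$ be an open neighborhood of $\Sigma$ on which every $\chi_i$ is related to $\zeta_i$. Take open neighborhoods $O,O_1$ of $\Sigma$ with $\overline O\subset O_1$ and $\overline{O_1}\subset O_2$. Since $\overline{O_1}$ is $f$-proper, for $g$ close to $f$ and all $x\in O_1$ the broken trajectory from $x$ to $\tilde b(x)$ stays in $O_2$. So $f\circ\tilde b=b\circ f$ on $O_1$. We may also assume that $\Phi(O)\subset O_1$. As $\tilde a=\id$ on $M$, we obtain
\[
g'=a^{-1}\circ f\circ\tilde b\circ\Phi=a^{-1}\circ b\circ f\circ\Phi=\phi\circ f\circ\Phi=g\qquad\text{on }O.
\]
By Lemma~\ref{L:submersion}, $g$ is equivalent to $g'$, and hence to $f$.
\end{proof}

\begin{proof}[Proof of (1) of Theorem~\ref{T:smooth}]
If $\xi_t$ and $\eta_t$ generate isotopies $\Phi_t$ and $\phi_t$, the equality $f_t=\phi_t\circ f\circ\Phi_t^{-1}$ amounts to
\begin{equation}\label{E:homotopy}
\partial_tf_t=\eta_t\circ f_t-df_t\circ\xi_t.
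\end{equation}

Suppose that $f$ is end-transverse, and let $f_t$ be a deformation supported in a compact set $K$. Take an $f$-proper neighborhood $M'$ of $M$. Unfoldings of a stable multigerm are trivial, so \eqref{E:homotopy} can be solved near each $\Sigma_y$ for small $t$. Since $f$ is a submersion off $\Sigma$, it can then be solved near the compact set $M'\cap f^{-1}(y)$, with the same $\eta_t$. Patch finitely many of these solutions, and the zero solution away from $f(K)$, by a partition of unity on $P$ pulled back by $f_t$. We get compactly supported fields solving \eqref{E:homotopy} on $M'$. Their flows trivialize $f_t$ on $M$ for small $t$. Use these flows in place of Theorem~\ref{T:Mather}(3) in the preceding proof. Every diffeomorphism constructed there is then smooth in $t$ and is the identity for $t=0$. So $f$ is homotopically stable.

Conversely, let $f$ be homotopically stable, and let $y\in\Delta$ and $v\in T_yP$. In a chart at $y$ put $f_t=f+t\kappa v$, where $\kappa$ has small compact support and equals $1$ near $\Sigma_y$. Take trivializing isotopies for $|t|\leq\varepsilon$. By \eqref{E:homotopy}, we have $\eta_0(y)-v\in S_y(f)$, and $\xi_t$ is related to $\eta_t$ outside $\supp\kappa$. It remains to prove that $\eta_0(y)\in E_y(f)$, and we may assume $\eta_0(y)\neq0$.

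Let $H$ be a small hypersurface through $y$ transverse to $\eta_0(y)$. Define a function $\tau$ near $y$ by $\tau(\phi_t(z))=t$ for $z\in H$. Take a bump function $\mu$ in the domain of $\tau$ with $\mu(y)=1$, and put
\[
\eta(z)=\mu(z)\,\eta_{\tau(z)}(z),\qquad\xi(x)=\mu(f(x))\,\xi_{\tau(f(x))}(x).
\]
These fields are related outside $\supp\kappa$, and $d\tau(\eta)=\mu$. Hence a non-constant trajectory of $\xi$ outside $\supp\kappa$, reparametrized by $\tau\circ f$, is an integral curve of $\xi_t$. It lies in a compact arc $\{\Phi_t(x_0)\mid|t|\leq\varepsilon\}$. So no trajectory of $\xi$ tends to infinity. Thus $\xi$ is complete, and $\eta_0(y)=\eta(y)\in E_y(f)$.
\end{proof}

\section{Stability of Nash mappings}\label{Se:Nash}

By a Nash manifold we mean a closed semi-algebraic smooth submanifold of a Euclidean space. Every affine Nash manifold is Nash diffeomorphic to one of these. We use the basic properties of semi-algebraic sets freely (see \cite{BCR}).

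In view of (1) and (3) of Theorem~\ref{T:main}, it remains to show that a stable Nash mapping is end-transverse. If $n<p$ such a mapping is proper, and then $E_y(f)=T_yP$ for all $y$. So in this section $f$ is a Nash mapping, $n\geq p$, and $\Sigma$ is $f$-proper. We write $F_z=f^{-1}(z)$.

We first construct a stratification of $P$ which depends only on the smooth type of $f$ at infinity. We then show that vector fields tangent to it have complete lifts, and that diffeomorphisms preserving it give rise to such vector fields.

\subsection{A canonical stratification}

A \emph{collar} is a manifold diffeomorphic to $Y\times[0,\infty)$, where $Y$ is a compact, possibly empty, manifold. An \emph{exhaustion} is a proper smooth function $\rho:N\to[0,\infty)$ whose restriction to each $F_z\setminus\Sigma$ has a bounded set of critical values. By the semi-algebraic Sard theorem, $|x|^2$ is an exhaustion.

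A pair $(z,R)$ is \emph{regular} if $\rho<R$ on $\Sigma_z$ and $R$ is a regular value of $\rho|_{F_z\setminus\Sigma}$. It is \emph{good} if moreover $F_z\cap\{\rho\geq R\}$ is a collar. For fixed $z$, the pair $(z,R)$ is good for all large $R$. Given $z\in X\subset P$, we say that $f$ is \emph{collared along $X$ at $z$} if for every sufficiently large $R$ there is a neighborhood $W$ of $z$ in $X$ such that $(z',R)$ is good for all $z'\in W$.

\begin{lemma}\label{L:collared}
\begin{enumerate}
\item Being collared does not depend on the exhaustion.
\item If $X$ is a non-empty semi-algebraic set, the set of its points at which $f$ is not collared along $X$ is semi-algebraic, of dimension less than $\dim X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that the condition holds for $\rho$, and let $\rho'$ be another exhaustion. Take any large $R'$, and then a large $R$ with $\{\rho'\leq R'\}\subset\{\rho<R\}$. For $z'$ near $z$, the pair $(z',R')$ is regular for $\rho'$. By Ehresmann's theorem, the compact cobordisms $F_{z'}\cap\{\rho'\geq R',\ \rho\leq R\}$ are all diffeomorphic. If also $z'\in X$, then $F_{z'}\cap\{\rho'\geq R'\}$ is obtained from this cobordism by attaching a collar along $\{\rho=R\}$. So it is diffeomorphic to $F_z\cap\{\rho'\geq R'\}$, which is a collar.

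(2) Take $\rho=|x|^2$. Let $r(z)$ be the maximum of $0$, the values of $\rho$ on $\Sigma_z$, and its critical values on $F_z\setminus\Sigma$. This function is semi-algebraic, and $(z,R)$ is good if $R>r(z)$. Partition the semi-algebraic set of regular pairs with $R>0$ into finitely many connected semi-algebraic manifolds on which $r$ is smooth. By Ehresmann's theorem, the cobordism $F_z\cap\{R\leq\rho\leq R+r(z)+1\}$ has constant diffeomorphism type on each of them. Hence so does $F_z\cap\{\rho\geq R\}$. Thus the good pairs with $R>0$ form a semi-algebraic set, and the set in (2) is semi-algebraic by quantifier elimination. It is contained in the set of discontinuities of $r|_X$, which has dimension less than $\dim X$.
\end{proof}

We define closed semi-algebraic sets $P=X_p\supset\dots\supset X_{-1}=\emptyset$ with $\dim X_j\leq j$. Given $X_j$, let $X_j^\circ$ be its largest open subset which is a $j$-dimensional $C^1$-submanifold and at each point of which $f$ is collared along $X_j$. Put $X_{j-1}=X_j\setminus X_j^\circ$. By Lemma~\ref{L:collared}(2), it is semi-algebraic of dimension less than $j$. We call the sets $X_j^\circ$ the \emph{strata}.

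We say that $\phi\in\Diff(P)$ is an \emph{end symmetry} if, for some $\Phi\in\Diff(N)$, the mappings $f$ and $f'=\phi\circ f\circ\Phi^{-1}$ agree outside a closed set on which both are proper.

\begin{lemma}\label{L:invariance}
An end symmetry $\phi$ preserves every stratum, and $d\phi(E_z(f))=E_{\phi(z)}(f)$ for all $z$.
\end{lemma}

\begin{proof}
Over any compact subset of $P$, the mappings $f$ and $f'$ coincide outside a compact subset of $N$. So $\rho\circ\Phi^{-1}$ is an exhaustion for both, and they are collared along the same sets at the same points. By Lemma~\ref{L:collared}(1), $f$ is collared along $X$ at $z$ if and only if it is collared along $\phi(X)$ at $\phi(z)$. Descending induction gives $\phi(X_j)=X_j$.

In the definition of $E_z(f)$ we may multiply $\eta$ by a bump function $\kappa$ and $\xi$ by $\kappa\circ f$. The resulting pair is also related by $f'$ outside a compact set. By symmetry, $E_z(f)=E_z(f')$ for all $z$. Finally, $E_{\phi(z)}(f')=d\phi(E_z(f))$.
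\end{proof}

\subsection{Complete lifts}

The next proof is an engulfing argument, in the spirit of Meigniez's criteria for a submersion to be a bundle \cite{Meigniez}.

\begin{proposition}\label{P:lift}
Let $\eta$ be a vector field on $P$ each of whose trajectories lies in a stratum. Then $\eta(y)\in E_y(f)$ for all $y$.
\end{proposition}

\begin{proof}
Assume $\eta(y)\neq0$, and put $I=[0,1]$. After rescaling $\eta$, there is a flow box $Q=I^{p-1}\times I$ with $y$ in its interior, with coordinates $(s,t)$ in which $\eta=\partial_t$. Let $\rho=|x|^2$, and take $R_0$ with $\rho<R_0$ on $\Sigma\cap f^{-1}(Q)$. A \emph{lift} is a vector field on $N\setminus\Sigma$ related to $\eta$. Lifts can be patched by partitions of unity.

For $R_0\leq R<R'$, we say that a lift \emph{blocks $[R,R']$ over} $s\in I^{p-1}$ if none of its trajectories in $f^{-1}(\{s\}\times I)$ goes from $\rho=R$ to $\rho=R'$ in forward time. This depends only on the lift on $f^{-1}(\{s\}\times I)\cap\{R\leq\rho\leq R'\}$, and it persists when the interval is enlarged. It is an open condition on $s$: crossings within this shell take time at most $1$ and stay in a compact set, so a sequence of crossings has a subsequence converging to a crossing. A subset of $I^{p-1}$ is \emph{blocked} if for every $R\geq R_0$ there are $R'>R$ and a lift which blocks $[R,R']$ over all its points. Finite unions of blocked sets are blocked, as we see by using disjoint intervals.

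\medskip
\noindent\textbf{Claim 1.} Every point $s$ is blocked.
\medskip

Write $F_t=f^{-1}(s,t)$ and fix $R$. The segment $\{s\}\times I$ lies in a stratum, so $f$ is collared along it at every point. By compactness there are $0=t_0<\dots<t_m=1$ and $R_i>R$ such that $((s,t),R_i)$ is good for $t\in[t_{i-1},t_i]$. Put
\[
N_i=f^{-1}(\{s\}\times[t_{i-1},t_i]),\qquad D_i=N_i\cap\{\rho\leq R_i\},\qquad H_i=N_i\cap\{\rho=R_i\}.
\]
The set $D_i$ is compact. Its frontier $H_i$ in $N_i$ is a compact manifold with boundary, which $f$ maps submersively to the segment.

Let $i\geq2$. Since $F_{t_{i-1}}\cap\{\rho\geq R_i\}$ is a collar, there is a compactly supported vector field on $F_{t_{i-1}}\cap\{\rho>R\}$ whose time-one mapping expands $D_i\cap F_{t_{i-1}}$ to a set containing $D_{i-1}\cap F_{t_{i-1}}$ in its interior. Extend it to a vector field tangent to the fibers of $f$, with compact support in $\{\rho>R\}\setminus(\Sigma\cup F_{t_i})$. Replace $D_i$ and $H_i$ by their images under its time-one mapping. This does not change $D_i\cap F_{t_i}$, and $D_i\setminus H_i$ still contains $N_i\cap\{\rho\leq R\}$.

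The $H_i$ are now disjoint, so some lift is tangent to all of them. A forward trajectory of this lift starting in $N_i\cap\{\rho=R\}$ stays in $D_i$ until it reaches $F_{t_i}$. It is then in $D_{i+1}\setminus H_{i+1}$, and so on. Thus it remains in the compact set $\bigcup D_i$, which proves the claim.

\medskip
\noindent\textbf{Claim 2.} Every cube $K\subset I^{p-1}$ is blocked.
\medskip

We use induction on $\dim K$. Fix $R$. By Claim~1, openness and compactness, we can subdivide $K$ into finitely many cubes $K_a$ and find $R'$ and lifts $\xi_a$ blocking $[R,R']$ over $K_a$. By induction, the union of the boundaries of the $K_a$ is blocked. So some lift $\xi'$ blocks an interval $[R'+1,R'']$ over an open neighborhood $U$ of this union. The compact sets $K_a\setminus U$ are disjoint. Hence there is a lift which equals $\xi_a$ on $f^{-1}((K_a\setminus U)\times I)\cap\{R\leq\rho\leq R'\}$ for each $a$, and equals $\xi'$ on $f^{-1}(Q)\cap\{R'+1\leq\rho\leq R''\}$. It blocks $[R,R'']$ over $K$, which proves the claim.

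\medskip
Apply Claim~2 to $I^{p-1}$, alternately for $\eta$ and $-\eta$, with disjoint intervals tending to infinity. Patching gives a lift $\xi$ of $\eta$, no trajectory of which in $f^{-1}(Q)$ tends to infinity in either direction of time. Let $\kappa$ be a bump function supported in $Q$ with $\kappa(y)=1$. Cut off $(\kappa\circ f)\xi$ near the compact set $\Sigma\cap f^{-1}(Q)$. The result is a complete vector field on $N$, related to $\kappa\eta$ outside a compact set.
\end{proof}

\subsection{Diffeomorphisms preserving the strata}

Fix $y\in P$, and identify a neighborhood of $y$ with one of $0\in\R^p$ by a Nash chart. Let $(\OO,\mm)$ be the local ring of analytic germs at $0$, and let $I_j\subset\OO$ be the ideal of germs vanishing on $X_j^\circ$. Choose a finite system $g_j$ of generators of $I_j$ which includes equations for the Zariski closure $V_j$ of $X_j^\circ$. We work in a neighborhood of $0$ in which $g_j$ is defined and vanishes on $X_j^\circ$. Let $\mathcal D$ be the module of analytic vector field germs $\eta$ with $\eta(I_j)\subset I_j$ for all $j$. Let $\mathcal D(0)\subset\R^p$ be the space of their values at $0$.

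\begin{lemma}\label{L:flows}
Near $0$, the local flow of any $\eta\in\mathcal D$ preserves the strata.
\end{lemma}

\begin{proof}
The flow preserves $Y_j=g_j^{-1}(0)$, and hence the set $Y_j'$ of points where $Y_j$ is a $j$-dimensional $C^1$-submanifold. Assume by induction that it preserves $X_{j-1}$. The set $X_j^\circ\cap Y_j'$ is open and closed in $Y_j'\setminus X_{j-1}$, so it is preserved. Since $X_j^\circ\subset Y_j\subset V_j$, it contains every point of $X_j^\circ$ at which $V_j$ is non-singular. It is therefore dense in $X_j^\circ$. So $X_j$, the union of its closure and $X_{j-1}$, is preserved.
\end{proof}

The following lemma is a real smooth counterpart of results on isosingular loci due to Ephraim \cite{Ephraim} and to Hauser and M\"uller \cite{HM}.

\begin{lemma}\label{L:direction}
Let $\phi_\nu$ be diffeomorphisms of $P$ which preserve the strata and converge weakly to the identity. If $\phi_\nu(0)\neq0$ and $\phi_\nu(0)/|\phi_\nu(0)|\to v$, then $v\in\mathcal D(0)$.
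\end{lemma}

\begin{proof}
Write $g=(g_0,\dots,g_p)\in\OO^r$. Let $\mathcal I\subset\OO^r$ be the direct sum which has one copy of $I_j$ for each component of $g_j$. Fix $k\geq1$, and let $J$ be the vector space of $k$-jets at $0$ of mappings $\R^p\to\R^p$. On a neighborhood of $\id$ in $J$ define a smooth mapping
\[
\Gamma(\psi)=[g\circ\psi]\in\OO^r/(\mathcal I+\mm^{k+1}\OO^r).
\]
The smooth germ $g_j\circ\phi_\nu$ vanishes on $X_j^\circ$ for large $\nu$. By Lemma~\ref{L:Taylor}, $\Gamma(j^k\phi_\nu)=0$.

Let $H\subset J$ be the Lie group of invertible jets which fix $0$ and preserve each $I_j+\mm^{k+1}$. It preserves $\Gamma^{-1}(0)$ by composition on the right. Its Lie algebra is $\mathfrak h=\{w\in\ker d\Gamma_{\id}\mid w(0)=0\}$. Choose a complement $\mathfrak s$ of $\mathfrak h$ in $J$. By the inverse function theorem, for large $\nu$ we have
\[
j^k\phi_\nu=(\id+w_\nu)\circ h_\nu,\qquad w_\nu\in\mathfrak s,\quad h_\nu\in H,\quad w_\nu\to0.
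\]
Then $\Gamma(\id+w_\nu)=0$ and $w_\nu(0)=\phi_\nu(0)\neq0$. A subsequence of $w_\nu/|w_\nu|$ converges to a non-zero $w\in\mathfrak s\cap\ker d\Gamma_{\id}$. As $w\notin\mathfrak h$, we have $w(0)\neq0$, so $w(0)$ is a positive multiple of $v$.

Now $d\Gamma_{\id}(w)=[dg\cdot w]$. Hence $dg\cdot v$ lies in $\mathcal M+\mm^{k+1}\OO^r$, where $\mathcal M$ is the submodule $\mathcal I+\{dg\cdot w'\mid w'\in\mm\OO^p\}$. This holds for all $k$, so $dg\cdot v\in\mathcal M$ by Krull's intersection theorem. In other words, $v-w'\in\mathcal D$ for some $w'$ vanishing at $0$.
\end{proof}

\begin{proposition}\label{P:leaf}
There is a submanifold $L\subset P$ through $y$ such that $T_zL\subset E_z(f)$ for all $z\in L$, and $\phi(y)\in L$ for every end symmetry $\phi$ in some weak neighborhood of the identity.
\end{proposition}

\begin{proof}
Choose $\eta_1,\dots,\eta_e\in\mathcal D$ whose values at $0$ form a basis of $\mathcal D(0)$. Cut them off outside a small neighborhood of $0$. By Lemma~\ref{L:flows}, $\alpha_s=\exp(s_1\eta_1)\circ\dots\circ\exp(s_e\eta_e)$ preserves the strata. Put $L=\{\alpha_s(0)\mid|s|<\varepsilon\}$ for a small $\varepsilon$. Its tangent spaces are spanned by values of push-forwards of the $\eta_i$ by diffeomorphisms preserving the strata. Proposition~\ref{P:lift} gives $T_zL\subset E_z(f)$.

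Let $T$ be a linear complement of $\mathcal D(0)$. The mapping $(s,z)\mapsto\alpha_s(z)$ on $\R^e\times T$ is a local diffeomorphism at the origin. Suppose that end symmetries $\phi_\nu$ tend weakly to $\id$ and that $\phi_\nu(0)\notin L$. Then $\phi_\nu(0)=\alpha_{s_\nu}(z_\nu)$ for large $\nu$, with $s_\nu\to0$ and $z_\nu\in T\setminus\{0\}$. By Lemma~\ref{L:invariance}, we can apply Lemma~\ref{L:direction} to a subsequence of $\alpha_{s_\nu}^{-1}\circ\phi_\nu$. It gives a unit vector in $T\cap\mathcal D(0)$, a contradiction.
\end{proof}

\begin{remark}
In fact $E_y(f)=\mathcal D(0)$, so for Nash mappings $E_y(f)$ is determined by local analytic algebra from the stratification. One inclusion follows from Lemma~\ref{L:flows} and Proposition~\ref{P:lift}. For the other, the flow of a compactly supported $\eta$ as in the definition of $E_y(f)$ consists of end symmetries, and Lemma~\ref{L:direction} applies to $\exp(\eta/\nu)$.
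\end{remark}

\subsection{Proof of (4) of Theorem~\ref{T:main}}

Let $f$ be stable, let $y\in\Delta$, and write $\Sigma_y=\{x_1,\dots,x_m\}$. Take $L$ from Proposition~\ref{P:leaf}. Let $\sigma$ be the multijet ${}_mj^pf(x_1,\dots,x_m)$. Its orbit under $\Diff(N)\times\Diff(P)$ is a submanifold of the multijet space \cite{MatherV}, and taking the common target defines a submersion from this orbit to $P$. Let $\mathcal Q$ be the preimage of $L$, and let $\mathcal Q'$ be a compact neighborhood of $\sigma$ in $\mathcal Q$. By the multijet transversality theorem, the set $\mathcal T$ of mappings $g$ with ${}_mj^pg$ transverse to $\mathcal Q$ at all points of $\mathcal Q'$ is open and dense.

By Lemma~\ref{L:Baire}, there is $g=\phi\circ f\circ\Phi^{-1}\in\mathcal T$ as close to $f$ as we wish, with $(\Phi,\phi)$ in any given weak neighborhood of the identity. Lemma~\ref{L:submersion} gives $\Psi\in\Diff(N)$ with $g\circ\Psi=f$ outside $M$. We may assume that $d(g\circ\Psi,f)<1$ everywhere, so that $g\circ\Psi$ is proper on $M$. Thus $\phi$ is an end symmetry. If the weak neighborhood is small enough, then $z=\phi(y)$ lies in $L$, and the multijet of $g$ at $(\Phi(x_1),\dots,\Phi(x_m))$ lies in $\mathcal Q'$.

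We use the usual description of the tangent space to an orbit \cite{MatherV}. Transversality at this multijet means that, for germs at $\Phi(\Sigma_y)$,
\[
\theta(g)=tg(\theta_N)+\omega g\{\eta\mid\eta(z)\in T_zL\}+\mathfrak n^{p+1}\theta(g).
\]
Here and below $\mathfrak n$ is the ideal of germs vanishing on the finite set in question. We have $d\phi^{-1}(T_zL)\subset E_y(f)$ by Proposition~\ref{P:leaf} and Lemma~\ref{L:invariance}. Transporting the equality by $(\Phi,\phi)$, we get, for germs at $\Sigma_y$,
\begin{equation}\label{E:final}
\theta(f)=tf(\theta_N)+\omega f\{\eta\mid\eta(y)\in E_y(f)\}+\mathfrak n^{p+1}\theta(f).
\end{equation}

Let $\mm_y$ be the ideal of smooth germs vanishing at $y$. By local stability,
\[
tf(\theta_N)+\omega f(\mm_y\theta_P)=tf(\theta_N)+(f^*\mm_y)\theta(f),
\]
and this space has codimension at most $p$ in $\theta(f)$. The right-hand side is a module over the ring of germs at $\Sigma_y$, so it contains $\mathfrak n^p\theta(f)$ by Nakayama's lemma. The last term of \eqref{E:final} can therefore be omitted. Hence for any vector field germ $\eta'$ at $y$ there is $\eta$ with $\eta(y)\in E_y(f)$ and $\omega f(\eta'-\eta)\in tf(\theta_N)$. This gives $\eta'(y)\in E_y(f)+S_y(f)$, so $f$ is end-transverse. \qed

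\section{Examples and applications}\label{Se:applications}

\subsection{Two Nash mappings}

\begin{example}\label{Ex:polynomial}
Let $f(x,y)=(x,xy^3+y^2)$, with target coordinates $(x,w)$. The critical set $\{y=0\}\cup\{3xy=-2\}$ consists of folds. It is mapped properly and injectively onto $\{w=0\}\cup\{27x^2w=4\}$, so $f$ is infinitesimally stable. The restriction of $f$ to each line $x=\mathrm{const}$ is proper. So for a bump function $\kappa$, the lift of $\kappa\,\partial_w$, cut off near $\Sigma\cap f^{-1}(\supp\kappa)$, is complete. As $\partial_w$ is transverse to $\Delta$, the mapping $f$ is end-transverse, and hence stable. The fiber over $0\in\Delta$ is a single point, but $f$ is not proper over any neighborhood of $0$. Thus $f$ is not end-trivial at $0$ and is not strongly stable.
\end{example}

\begin{example}
Transversality to the strata cannot replace end-transversality. Let $Y\subset\R^3$ be Whitney's surface $z_1z_2(z_1-z_2)(z_1-(2+z_3)z_2)=0$. Define $f:\R^3\sqcup(\R^3\setminus Y)\to\R^3$ as $(x_1,x_2,x_3^2)$ on the first part and as the inclusion on the second. It is infinitesimally stable, and $\Delta=\{z_3=0\}$ is transverse to the four sheets of $Y$ and to their common axis. The local flow of a field $\eta$ as in the definition of $E_0(f)$ preserves $Y$. It therefore preserves the cross-ratio of the four tangent planes along the axis, which forces $\eta(0)=0$. So $E_0(f)=0$, and $f$ is not stable.
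\end{example}

\subsection{Stable but not homotopically stable mappings}

\begin{proof}[Proof of (2) of Theorem~\ref{T:smooth}]
Let $(r,s,t)$ be coordinates on $\R^3$. Put $Q_1=\Q\times\Q$ and $Q_2=(\Q+\sqrt2)\times\Q$. Let $\ell_1,\ell_2,\dots$ enumerate the lines $\{(r,s)=q\}$ with $q\in Q_1$ and $\{(r,t)=q\}$ with $q\in Q_2$. Let $A_i$ be the disjoint union of $i$ copies of $A$ and countably infinitely many copies of $B$. Put
\[
N_0=\R^2\times\R^{m+1},\qquad N_1=\bigsqcup_i(\R^3\setminus\ell_i)\times A_i.
\]
Define $f=f_{A,B}$ on $N_0\sqcup N_1$ as $f_0(r,s,w)=(r,s,s+|w|^2)$ on $N_0$ and as the projection on $N_1$. The critical set consists of folds and is mapped diffeomorphically onto $\Delta=\{s=t\}$. So $f$ is infinitesimally stable, and $S_y(f)=T_y\Delta$ for $y\in\Delta$.

Suppose that $\eta$ is related to a complete field outside a compact set. For each $i$, this compact set misses some component of $(\R^3\setminus\ell_i)\times A_i$. So no trajectory of $\eta$ starting outside $\ell_i$ meets $\ell_i$, and $\eta$ is tangent to $\ell_i$. By density, $\eta$ is everywhere parallel to both $\partial_s$ and $\partial_t$. Thus $E_y(f)=0$ for all $y$, and $f$ is not end-transverse.

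Assume that $A$ and $B$ are not diffeomorphic. Let $g=\phi\circ f\circ\Phi^{-1}$ agree with $f$ on $N_1$. Then $\Phi$ permutes the components of $N_1$, since only $N_0$ contains critical points. So $\phi$ permutes the lines. Counting the components with image $\R^3\setminus\ell_i$ and fiber $A$ shows that $\phi(\ell_i)=\ell_i$ for all $i$. By density $\phi=\id$, so $g$ has the same critical values as $f$. Arbitrarily small perturbations on $N_0$ move $\Delta$, so $f$ is not stable.

Assume now that $A$ and $B$ are diffeomorphic, so that all the $A_i$ are. Let $g$ be close to $f$. Apply Lemma~\ref{L:submersion} on $N_1$, and Theorem~\ref{T:Mather}(3) to the proper mapping $f_0$ with $M=N_0$. After composing $g$ with a diffeomorphism of the source, we have $g=f$ on $N_1$ and $g=\psi\circ f_0$ on $N_0$, with $\psi$ close to the identity. Then $\psi$ maps $\{t\geq s\}$ onto a set $\{t\geq h(r,s)\}$, where $H(r,s)=(r,h(r,s))$ is a diffeomorphism of $\R^2$ and $\partial_sh>0$.

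We claim that there is a diffeomorphism $a(r,s)=(r,a_2(r,s))$ with $\partial_sa_2>0$ such that $a(Q_1)=Q_1$ and $a(Q_2)=H^{-1}(Q_2)$. We use Cantor's back-and-forth method. The countable sets $D=Q_1\cup Q_2$ and $D'=Q_1\cup H^{-1}(Q_2)$ meet the same lines $r=\mathrm{const}$, each in a dense subset. Enumerate them, and start with $a_2=s$. At step $\nu\geq1$ we add to $a_2$ a function of $C^\nu$-norm less than $2^{-\nu-1}$ which vanishes at the finitely many points of $D$ already matched.
\begin{itemize}
\item For odd $\nu$, let $q$ be the first unmatched point of $D$. Add a small multiple of a bump function at $q$, so that $a(q)\in D'$.
\item For even $\nu$, let $q'$ be the first unmatched point of $D'$, and fix a bump function equal to $1$ near $a^{-1}(q')$. Take $q\in D$ on the same line and very close to $a^{-1}(q')$. Add the multiple of the bump function which makes $a(q)=q'$.
\end{itemize}
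The limit is smooth and satisfies $|\partial_sa_2-1|\leq1/2$ and $a(D)=D'$. As $Q_1$ and $Q_2$ lie on different lines $r=\mathrm{const}$, the claim follows.

Put $\phi(r,s,t)=\bigl(r,\,a_2(r,s),\,h(r,a_2(r,t))\bigr)$. This diffeomorphism permutes the lines $\ell_i$, so it lifts to a diffeomorphism of $N_1$. It maps $\{t\geq s\}$ onto $\{t\geq h(r,s)\}$, so $\chi=\phi^{-1}\circ\psi$ preserves $\{t\geq s\}$. In the coordinates $(r,s,\tau)$ with $\tau=t-s$, we have $\chi=(\chi_1,\chi_2,\tau\mu)$ for a positive smooth function $\mu$. Evaluating $\chi_1$, $\chi_2$ and $\mu$ at $(r,s,|w|^2)$, put $\tilde\chi(r,s,w)=(\chi_1,\chi_2,\sqrt\mu\,w)$. This is a diffeomorphism of $N_0$, whose inverse is obtained in the same way from $\chi^{-1}$. It satisfies $f_0\circ\tilde\chi=\chi\circ f_0$. Hence $g=\phi\circ f_0\circ\tilde\chi$ on $N_0$. Together with the lift of $\phi$ to $N_1$, this shows that $g$ is equivalent to $f$.
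\end{proof}

\subsection{Generic projections}

Mather \cite{MatherProj} proved that in the nice dimensions \cite{MatherVI} a generic linear projection of a compact submanifold is stable. Without compactness, almost every linear projection is still locally stable in these dimensions (\cite{MatherProj}, see also \cite[Theorem 2]{Ichiki}). For Nash manifolds we can now recover the full conclusion. The second statement below extends the result of \cite{Hayano} for $p=1$.

\begin{corollary}
Let $(n,p)$ be in the nice dimensions, and let $N\subset\R^m$ be a closed Nash submanifold of dimension $n$. Then $\pi|_N$ is stable for almost every linear mapping $\pi:\R^m\to\R^p$. Likewise, any Nash mapping $\R^n\to\R^p$ becomes stable after adding almost any linear mapping.
\end{corollary}

\begin{proof}
If $m\leq p$, a generic $\pi|_N$ is a proper embedding. So let $m>p$, and consider surjective $\pi$ only. The pairs $(x/\sqrt{1+|x|^2},\nu)$, where $x\in N$ and $\nu$ is a unit normal vector at $x$, form a semi-algebraic set of dimension at most $m-1$. The set $\Lambda$ of their limits as $|x|\to\infty$ lies in its frontier, so $\dim\Lambda\leq m-2$.

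Call $\pi$ bad if $u\in\ker\pi$ and $\nu\perp\ker\pi$ for some $(u,\nu)\in\Lambda$. For a fixed pair of unit vectors $(u,\nu)$, these conditions define a set which is empty or of codimension $p+(m-1-p)=m-1$. Hence the bad $\pi$ form a null set.

Let $\pi$ not be bad, put $f=\pi|_N$, and let $K\subset\R^p$ be compact. There is no sequence $x_i\to\infty$ in $f^{-1}(K)$ with unit vectors $\nu_i\perp\ker\pi$ whose projections to $T_{x_i}N$ tend to $0$, since a limit would make $\pi$ bad. So outside a compact subset of $f^{-1}(K)$, the differential $df$ is surjective and its orthogonal right inverse is bounded. It follows that $\Sigma$ is $f$-proper. It also follows that each compactly supported vector field on $\R^p$ is related, outside a compact set, to a bounded vector field on $N$. The latter is complete because $N$ is closed. Thus $E_y(f)=\R^p$ for all $y$.

For almost every $\pi$ the mapping $f$ is also locally stable. It is then infinitesimally stable and end-transverse, hence stable by Section~\ref{Se:sufficient}.

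For the second statement, apply the first to the graph of the given mapping $G$. Write $\pi(x,z)=\pi_1x+\pi_2z$ with $\pi_2$ invertible. The restriction of $\pi$ to the graph is equivalent to $G+\pi_2^{-1}\pi_1$, and Fubini's theorem completes the proof.
\end{proof}

\appendix

\section{Smooth functions vanishing on a semi-algebraic set}

The following fact is known, and goes back to Malgrange \cite[Ch.~VI]{Malgrange} in the case of analytic sets. We give a proof in the form used in Lemma~\ref{L:direction}. Let $\widehat\OO$ be the ring of formal power series at $0\in\R^p$.

\begin{lemma}\label{L:Taylor}
Let $X\subset\R^p$ be a semi-algebraic $C^1$-submanifold of dimension $j$, and let $I\subset\OO$ be the ideal of analytic germs at $0$ vanishing on $X$. If a smooth germ $h$ vanishes on $X$, then its Taylor series lies in $I\widehat\OO$.
\end{lemma}

\begin{proof}
We may assume $0\in\overline X$. By the uniformization theorem \cite[Theorem 0.1]{BM}, $\overline X$ is the image of a $j$-dimensional analytic manifold under a proper analytic mapping $\pi$. Discard the components on which $\pi$ has generic rank less than $j$. The image does not change, since it remains closed and dense in $\overline X$.

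For $a\in\pi^{-1}(0)$, let $\mathfrak p_a\subset\OO$ and $\mathfrak q_a\subset\widehat\OO$ be the kernels of composition with the germ of $\pi$ at $a$. They are prime ideals with $\mathfrak p_a\widehat\OO\subset\mathfrak q_a$. Properness of $\pi$ gives $I=\bigcap_a\mathfrak p_a$. We have
\[
j\leq\dim\widehat\OO/\mathfrak q_a\leq\dim\OO/\mathfrak p_a\leq\dim\OO/I\leq j.
\]
The first inequality holds because $\pi$ has generic rank $j$ at $a$. The last holds because the Zariski closure of $X$ has dimension $j$. So the $\mathfrak p_a$ are minimal primes of $I$, and only finitely many of them are distinct.

By the Zariski--Nagata theorem \cite[Ch.~III]{Malgrange}, $\mathfrak p_a\widehat\OO$ is prime. Comparing dimensions, we see that it equals $\mathfrak q_a$. Since $h\circ\pi=0$ near each $a$, the Taylor series of $h$ lies in $\bigcap_a\mathfrak p_a\widehat\OO$. This intersection is $I\widehat\OO$, as $\widehat\OO$ is flat over $\OO$.
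\end{proof}

\end{document}
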